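# A sharp Osgood condition on the noise coefficient of the stochastic heat equation on $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Foondun, Huang and Salins proved global existence for the stochastic heat equation on $\mathbb R^d$ with an Osgood drift and an almost linear noise coefficient $\sigma$. We show that $\sigma$ may grow polynomially, and even faster than the critical power $u^{1+\alpha/d}$, where $\alpha$ is the regularity index of the noise. Under mild regularity assumptions, the right condition is $\int^\infty (u/\sigma(u))^{d/\alpha}\,du=\infty$. We prove that it is also necessary for space-time white noise, and for Riesz noise in every dimension. For white noise, $\sigma(u)=u^{3/2}(\log u)^a$ can cause explosion if and only if $a>1/2$.

## 1. Introduction

Consider
$$\partial_tu=\tfrac12\Delta u+b(u)+\sigma(u)\dot W,\qquad u(0)=u_0\in V_p:=L^p(\mathbb R^d)\cap L^\infty(\mathbb R^d),\quad p<\infty. \tag{1}$$
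Throughout, $b$ and $\sigma$ are locally Lipschitz and vanish at $0$. The Gaussian noise is white in time, and its spatial covariance $f$ is a nonnegative, nonnegative-definite tempered measure. With $p_s$ the heat kernel, we assume as in [CFHS] that for some $\alpha\in(0,1]$,
$$\int p_{2s}(x)f(dx)=(2\pi)^{-d}\int e^{-s|\xi|^2}\hat f(d\xi)\le Cs^{\alpha-1},\qquad 0<s\le1. \tag{N}$$
The *model noises* are Riesz noise, $f(x)=|x|^{-\beta}$ with $0<\beta<\min(2,d)$, and white noise, $f=\delta_0$ with $d=\beta=1$. For these we take $\alpha=1-\beta/2$.

Let $\zeta_R$ be the first time at which $\|u(t)\|_\infty\ge R$, and let $\zeta=\sup_R\zeta_R$ be the explosion time. An *Osgood rate* is a nondecreasing function $g:[0,\infty)\to[1,\infty)$ with
$$\int_1^\infty\frac{du}{u\,g(u)}=\infty.$$

### Previous results

- **On $\mathbb R^d$, with superlinear drift.** The main theorem of [CFHS] gives $\zeta=\infty$ if $|b(u)|\le|u|g(|u|)$ and $|\sigma(u)|\le |u|\,g(|u|)^{\alpha/2}(\log g(|u|))^{-1/2}$, for an Osgood rate $g\ge e^{1/\alpha}$. See also [CH23].
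- **On $\mathbb R^d$, with linear drift.** Subcritical powers were treated in [K] and [ChH].
- **White noise on a bounded interval.** For $b=0$ and $\sigma=u^\gamma$, Mueller proved non-explosion for $\gamma<3/2$ [M91] and explosion for $\gamma>3/2$ [M00]. Salins proved non-explosion on the circle at $\gamma=3/2$ [S1]. In [S2] he added an Osgood drift, assuming $c|u|^{\gamma}\le|\sigma(u)|\le C(1+|u|^{3/2})$ for some $\gamma>1/2$. For explosion caused by the drift, see [JO, SZ2].
- **Colored noise on bounded domains, $b=0$.** Salins and Zhang [SZ1], extending work of Franzova, reached the power $1+\alpha/d$. They conjectured that this power is critical for Riesz noise.

### New results

**Theorem 1 (global existence).** Assume (N). Let $g$ be an Osgood rate with $\operatorname{sgn}(u)b(u)\le|u|g(|u|)$ for large $|u|$. Suppose that one of the following holds for large $|u|$.

**(a)** $|\sigma(u)|\le C|u|^{\gamma}g(|u|)^a$ for some $\gamma<1+\alpha/d$ and $a\ge0$.

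**(b)** $|\sigma(u)|\le C|u|^{1+\alpha/d}g_1(|u|)^{\alpha/d}$ for some Osgood rate $g_1$, and in addition:

- $g(u)$ and $g_1(u)$ are $O(u^\epsilon)$ for every $\epsilon>0$ (not needed if $b=0$);
- $\sigma$ does not change sign near $+\infty$, nor near $-\infty$ (not needed for white noise).

Then $\zeta=\infty$ a.s., so (1) has a unique global mild solution.

**Theorem 2 (explosion).** Take a model noise, and let $b,\sigma\ge0$ on $[0,\infty)$. Suppose that $\sigma(u)\ge c\,u^{1+\alpha/d}g(u)^{\alpha/d}$ for large $u$, where $g\ge1$ is nondecreasing and $\int_1^\infty du/(ug(u))<\infty$. Let $u_0=Av_0$ with $0\le v_0\in V_1$ and $v_0\ne0$. Then for every $T>0$,
$$\mathbb P(\zeta\le T)\to1\qquad\text{as }A\to\infty.$$

Together these give an exact test.

**Corollary 3.** Take a model noise, $b=0$, and $\sigma\ge0$ on $[0,\infty)$. Suppose that $\sigma(u)/u^{1+\alpha/d}$ is eventually positive and nondecreasing. Then the solution is a.s. global for every $0\le u_0\in V_1$ if and only if
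$$\int^\infty\Big(\frac{u}{\sigma(u)}\Big)^{d/\alpha}du=\infty .$$

Part (a) contains the global existence theorem of [CFHS]: take $\gamma=1$ and $a=\alpha/2$. The Hölder regularity stated there is a local property and carries over.

Part (b) goes beyond the critical power, which to my knowledge had not been done on any domain. For example, with white noise and $b(u)\sim u\log u\log\log u$, the admissible growth of $\sigma$ rises from $u(\log u/\log\log u)^{1/4}$ in [CFHS] to
$$u^{3/2}(\log u\,\log\log u)^{1/2}.$$

For the model noises, Theorems 1 and 2 identify the optimal growth condition on $\sigma$, which was left open in [CFHS]. Theorem 2 also proves the whole-space form of the conjecture in [SZ1]. No converse is claimed for other noises or for small initial data.

### Method

A peak of height $H$ has natural width $r=(H/\sigma(H))^{1/\alpha}$ and mass $m=Hr^d$. The integral test says that $\sum m_n=\infty$ along geometrically spaced heights. The principle behind both proofs is that the flux of mass through height $H$ is comparable to the quadratic variation produced there, divided by $m$.

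The use of the mass martingale is due to Mueller [M91], and the use of its quadratic variation to Salins [S1]. Lemma 6 below is a parabolic analogue of the classical fact that a continuous martingale $N$ lies within distance $H$ of a path with expected total variation $O(\mathbb E\langle N\rangle/H)$.

## 2. Preliminaries

Fix $T>0$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$, $\mathcal L=\partial_t-\frac12\Delta$ and $P_s=p_s*{}$. The norm $\|\cdot\|_k$ is taken on $\mathbb R^d$ or on $[0,T]\times\mathbb R^d$, according to its argument. Let $\mathcal C_0$ be the space of continuous functions on $[0,T]\times\mathbb R^d$ that vanish at $t=0$ and as $|x|\to\infty$.

Put
$$|\Psi|_f^2=\iint|\Psi(y)\Psi(y')|f(y-y')\,dy\,dy'.$$
This quantity is monotone in $|\Psi|$ and superadditive over disjoint supports. It bounds the rate of quadratic variation of $\iint\Psi\,dW$, with equality if $\Psi$ has constant sign or the noise is white. For $s\le T+1$,
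$$\big\|\,|p_s(x-\cdot)\Psi|_f\big\|^2_{L^k(dx)}\le Cs^{\alpha-1}\|\Psi\|_k^2\qquad(2\le k\le\infty), \tag{2}$$
$$\int|p_s(x-\cdot)\Psi|_f^2\,dx\le Cs^{-d/2}\min\{|\Psi|_f^2,\|\Psi\|_2^2\}. \tag{3}$$
Indeed, (2) follows from (N) and the Minkowski and Hölder inequalities. The left side of (3) equals $|\Psi|^2_{fp_{2s}}$. Moreover $p_{2s}\le Cs^{-d/2}p_{2T+2}$, and $fp_{2T+2}$ is a finite measure bounded by $Cf$.

For $\nu\ge0$ and predictable $\Phi$, define
$$G_\nu F(t)=\int_0^te^{-\nu(t-s)}P_{t-s}F(s)\,ds,\qquad y_\nu(t)=\int_0^te^{-\nu(t-s)}P_{t-s}\big(\Phi(s)\,W(ds)\big).$$
Write $G=G_0$ and $y=y_0$. The stochastic Fubini theorem gives
$$y_\nu-y_{\nu'}=(\nu'-\nu)G_{\nu'}y_\nu=(\nu'-\nu)G_\nu y_{\nu'}.$$

**Lemma 4.** Let $k\ge d+4$ and $\theta>1+d/2$. Suppose that
$$\mathbb E\int_0^T\!\!\int|p_s(x-\cdot)\Phi(t)|_f^k\,dx\,dt\le Bs^{\theta-k/2}\qquad(0<s\le T).$$
Then $y,y_\nu\in\mathcal C_0$ a.s., and for $\nu\ge1$,
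$$\mathbb E\|y_\nu\|_k^k\le CB\nu^{-\theta},\qquad \mathbb E\|y_\nu\|_\infty^k\le CB\nu^{1+d/2-\theta}.$$

*Proof.* The Burkholder and Minkowski inequalities give
$$(\mathbb E\|y_\nu\|_k^k)^{2/k}\le CB^{2/k}\int_0^Te^{-2\nu s}s^{2\theta/k-1}ds,$$
which is the first bound. The kernel of $G_{2\nu}$ lies in $L^{k/(k-1)}$. Hence $y_\nu-y_{2\nu}=\nu G_{2\nu}y_\nu$ belongs to $\mathcal C_0$, and Hölder's inequality gives
$$\|y_\nu-y_{2\nu}\|_\infty\le C\nu^{(d+2)/(2k)}\|y_\nu\|_k. \tag{4}$$
Sum this over $\nu,2\nu,4\nu,\dots$ to get the second bound. Finally, $y=y_1+Gy_1$. ∎

By (2), for large $k$ the lemma applies with $B=C\,\mathbb E\|\Phi\|_k^k$ and $\theta=\alpha k/2$.

We use two standard facts about globally Lipschitz coefficients that vanish at $0$.

**Well-posedness** ([D], [CFHS, §2]). There is a unique mild solution, and it is also a weak solution. For large $k$, Picard iteration and (2) give $\sup_{t\le T}\mathbb E\|u(t)\|_k^k\le C\|u_0\|_k^k$. Lemma 4 then yields
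$$u-P_tu_0\in\mathcal C_0,\qquad \mathbb E\|u\|_\infty^k\le C(\|u_0\|_k+\|u_0\|_\infty)^k. \tag{5}$$

**Comparison.** If two equations have the same $\sigma$, and $u_0^1\le u_0^2$, $b^1\le b^2$, then $u^1\le u^2$. See [CH19] for $b=0$. The usual proof allows a drift, as follows. For the mollified noise $P_\epsilon W$, whose covariance is bounded, apply Itô's formula and Gronwall's lemma to $\int((u^1-u^2)^+)^2e^{-\langle x\rangle}dx$. Since (N) holds uniformly in $\epsilon$, dominated convergence and Gronwall's lemma show that the mollified solutions converge pointwise in $L^2(\Omega)$.

Truncating the coefficients defines the unique solution of (1) on $[0,\zeta)$. Up to time $\zeta_R$ it agrees with a solution to which both facts apply.

## 3. The mass, and the proof of Theorem 1(a)

The solution lies between the solutions started from $\pm|u_0|$, and the hypotheses are invariant under $u\mapsto-u$. So we may assume that $u_0\ge0$, and hence $u\ge0$. Fix $H_0>2+\|u_0\|_\infty$ such that the hypotheses hold on $[H_0,\infty)$.

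Let $\bar u$ be the solution started from $u_0\wedge\delta$, and set
$$\bar\tau=T\wedge\inf\{t:\|\bar u(t)\|_\infty\ge1\}.$$
By (5), $\mathbb P(\bar\tau<T)\to0$ as $\delta\to0$. It therefore suffices to fix $\delta\in(0,1)$ and prove
$$\mathbb P(\zeta\le\bar\tau)=0. \tag{6}$$

For $t<S:=\bar\tau\wedge\zeta$, put
$$w=u-\bar u\ge0,\qquad M_t=1+\int w(t,x)\,dx,\qquad M_t^*=\sup_{s\le t}M_s,$$
and let $\rho_L=\inf\{t<S:M_t>L\}$, with $\inf\emptyset=\infty$. We have $M_0<\infty$ because $(u_0-\delta)^+\in L^1$. Also $u\le2w$ wherever $u>H_0$.

**Lemma 5.** Let $U_t\ge0$ be progressively measurable and locally bounded on $[0,S)$. Suppose that
$$B_t=\int_0^t\!\!\int b^+(u)1_{\{u>U_s\vee H_0\}}\,dx\,ds$$
satisfies $B_S<\infty$ a.s. Then, almost surely,
$$\log M_t^*\le C(\omega)+2\int_0^tg(U_s)\,ds\qquad\text{for all }t<S.$$

*Proof.* We have
$$b(u)-b(\bar u)\le(C+2g(U))w+b^+(u)1_{\{u>U\vee H_0\}}.$$
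The weights $\phi_\epsilon=e^{1-\langle\epsilon x\rangle}$ increase to $1$ as $\epsilon\downarrow0$, and $|\Delta\phi_\epsilon|\le C\epsilon^2\phi_\epsilon$. Hence
$$e^{-\int_0^t(C'+2g(U_s))ds}\int w(t)\phi_\epsilon\,dx-B_t$$
is a local supermartingale. Stop it when $B$ reaches $\ell$. By the maximal inequality, its first term then exceeds $\lambda$ with probability at most $(M_0+\ell)/\lambda$. Let $\epsilon\to0$, then $\lambda\to\infty$, then $\ell\to\infty$. ∎

The choice $U_t=\|u(t)\|_\infty$ is always admissible. In particular, $M_t^*<\infty$ for $t<S$.

*Proof of Theorem 1(a).* We may assume $\gamma\ge1$. Choose $\epsilon>0$ with $\gamma-1<\alpha(1-2\epsilon)/d$. Let $R_n=2^nH_0$, and call $n$ *good* if $g(R_n)\le n^2$. The Osgood condition gives
$$\sum_{n\text{ good}}1/g(R_n)=\infty.$$

For good $n$, set $R=R_n$, $\nu=R^{2(1-2\epsilon)/d}$, $\tau=\bar\tau\wedge\zeta_R\wedge\rho_{R^\epsilon}$ and $\Phi=\sigma(u)1_{\{t\le\tau\}}$. Up to time $\tau$,
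$$u=e^{-\nu t}P_tu_0+\nu G_\nu u+G_\nu b(u)+y_\nu .$$
Since $P_sw\le\min(R,R^\epsilon s^{-d/2})\le R^{1-(1-\epsilon)/d}s^{-1/2}$, we have $\nu G_\nu u\le1+CR^{1-\epsilon/d}$. Also $G_\nu b(u)\le CRn^2/\nu$. So the first three terms sum to less than $R/2$ for large $n$.

Put $\ell=R^{\gamma-1}n^{2a}$. Then $|\Phi|\le C\ell(\bar u+w)$, so $\mathbb E\|\Phi\|_k^k\le C\ell^kR^k$. For a sufficiently large fixed $k$, Lemma 4 gives
$$\mathbb P(\|y_\nu\|_\infty>R/2)\le C\ell^k\nu^{1+d/2-\alpha k/2}\le C/R .$$

Now work on $\{\zeta\le\bar\tau\}$, and put $t_0=0$ and $t_n=\zeta_{R_n}$. By Borel–Cantelli, $M^*_{t_n}\ge R_n^\epsilon$ for all large good $n$. Lemma 5 then shows that
$$\Gamma_n:=\sum_{j=1}^ng(R_j)(t_j-t_{j-1})\ge cn-C(\omega)\qquad\text{for good }n.$$
Since $\Gamma_n$ is nondecreasing, $\Gamma_n\ge c\,\#\{\text{good }j\le n\}-C(\omega)$ for every $n$. Summation by parts against the nonincreasing weights $1/g(R_j)$ gives
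$$t_n\ge c\sum_{\text{good }j\le n}1/g(R_j)-C(\omega)\longrightarrow\infty.$$
This contradicts $t_n\le T$ and proves (6). ∎

## 4. The flux through a layer

**Lemma 6.** Let $H>0$, $0<r\le1$ and $m=Hr^d$. Suppose that $|\Phi|\le Hr^{-\alpha}$ and
$$Q:=\mathbb E\int_0^T\min\{|\Phi(t)|_f^2,\|\Phi(t)\|_2^2\}\,dt<\infty.$$
Then the following hold, with $C$ independent of $H$, $r$ and $\Phi$.

1. $\mathbb P(\|y\|_\infty>H)\le CQ/m^2$.
2. There is a random $K\in L^1\cap L^2([0,T]\times\mathbb R^d)$, with $GK$ continuous, such that
$$\|y-GK\|_\infty\le H\ \text{ a.s.},\qquad \mathbb E\|K\|_1\le CQ/m.$$

*Proof.* Fix $k\ge d+4$ so large that $\theta:=\alpha(k-2)/2+1-d/2$ exceeds $1+d/2$. By (3) and the $L^\infty$ case of (2), Lemma 4 applies with $B=C(Hr^{-\alpha})^{k-2}Q$.

Let $\nu_j=2^jr^{-2}$ and $P=P_{r^2}$. Decompose $y=X+\sum_{j\ge0}Y_j$, where
$$X=P(y-y_{\nu_0}),\qquad Y_0=(I-P)(y-y_{\nu_0}),\qquad Y_j=y_{\nu_{j-1}}-y_{\nu_j}\quad(j\ge1).$$
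We claim that
$$\mathbb E\Big[\|Y_j\|_k^k+\nu_j^{-k}\|\mathcal LY_j\|_k^k+\nu_j^{-1-d/2}\|Y_j\|_\infty^k\Big]\le CH^{k-2}Q\,r^{2-d}\,2^{-j\theta}. \tag{7}$$
For $j\ge1$ this follows from $Y_j=\nu_{j-1}G_{\nu_j}y_{\nu_{j-1}}$, (4) and Lemma 4.

For $j=0$, write $Y_0=\nu_0(I-P)Gy_{\nu_0}$, so that $\mathcal LY_0=\nu_0(I-P)y_{\nu_0}$. The $L^k$ bound follows from $I-P=-\frac12\int_0^{r^2}P_s\Delta\,ds$ and the maximal regularity estimate $\|D^2GF\|_k\le C\|F\|_k$. The supremum bound holds because $p_s-p_{s+r^2}$ has norm $Cr^{2-(d+2)/k}$ in $L^{k/(k-1)}(\mathbb R_+\times\mathbb R^d)$. This proves (7).

Put $a_j=H/(8(j+1)^2)$, so that $\sum2a_j<H/2$. By (7),
$$\sum_j\mathbb P(\|Y_j\|_\infty>a_j)\le CQ/m^2. \tag{8}$$

*Proof of 1.* Apply the maximal inequality for stochastic convolutions with contraction semigroups [DZ, Ch. 6] in $L^2(\mathbb R^d)$. By (3), it gives
$$\mathbb E\sup_t\|P_{r^2/2}\,y_\nu(t)\|_2^2\le Cr^{-d}Q\qquad(\nu\ge0).$$
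Since $P_{r^2/2}:L^2\to L^\infty$ has norm $Cr^{-d/2}$, we get $\mathbb E\|X\|_\infty^2\le CH^2Q/m^2$. Combine this with (8).

*Proof of 2: fine scales.* Let $\varphi$ be smooth and convex, with $\varphi=0$ on $(-\infty,a_j]$ and $\varphi'=1$ on $[2a_j,\infty)$. For $Y=\pm Y_j$, the function $\varphi(Y)$ has compact support, and
$$\mathcal L\varphi(Y)=\varphi'(Y)\mathcal LY-\tfrac12\varphi''(Y)|\nabla Y|^2.$$
The space-time integral of the left side is $\int\varphi(Y(T))\,dx\ge0$. So the gradient term has $L^1$ norm at most that of $\varphi'(Y)\mathcal LY$, and
$$\|\mathcal L\varphi(Y)\|_1\le2\|\varphi'(Y)\mathcal LY\|_1\le2a_j^{1-k}\|Y\|_k^{k-1}\|\mathcal LY\|_k .$$
Set $K_j=\mathcal L[\varphi(Y_j)-\varphi(-Y_j)]\in L^1\cap L^2$. Then $|Y_j-GK_j|\le2a_j$, and (7) gives
$$\mathbb E\|K_j\|_1\le C(j+1)^{2k}2^{-j(\theta-1)}Q/m.$$
By (8), only finitely many $K_j$ are nonzero, almost surely.

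*Proof of 2: the coarse scale.* Let $\pi$ be the projection of $\mathbb R$ onto $[-H/2,H/2]$. In $L^2(\mathbb R^d)$, solve the Lipschitz equation
$$d\xi=(\tfrac12\Delta\xi-K_*)\,dt+P(\Phi\,dW),\qquad K_*=\nu_0(\xi-\pi(\xi)),\qquad\xi(0)=0.$$
Itô's formula for $\|\xi\|_2^2$ and (3) give $2\,\mathbb E\iint\xi K_*\le Cr^{-d}Q$. Since $\xi K_*\ge\frac H2|K_*|$, it follows that $\mathbb E\|K_*\|_1\le CQ/m$.

The solution has the two representations
$$\xi=Py-GK_*=Py_{\nu_0}+\nu_0G_{\nu_0}\pi(\xi).$$
Hence $X-GK_*=\nu_0G_{\nu_0}\pi(\xi)$, which is continuous and bounded by $H/2$. Take $K=K_*+\sum_jK_j$. ∎

Now assume hypothesis (b), in the setting of Section 3. Define
$$H_n=6^nH_0,\qquad m_n=c/g_1(H_{n+1}),\qquad r_n=(m_n/H_n)^{1/d}.$$
For small $c$ we have $r_n\le1$, and $|\sigma|\le H_nr_n^{-\alpha}$ on $[H_n,H_{n+1}]$. The Osgood condition on $g_1$ says that $\sum m_n=\infty$. Put
$$N^n_t=\int_0^t\!\!\int\sigma(u)1_{\{u>H_{n+1}\}}\,dW,\qquad \mathcal D_n(t)=\int_0^t\!\!\int b^+(u)1_{\{u>H_n\}}\,dx\,ds .$$
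These are well defined: by (5), up to time $T\wedge\zeta_R$ the set $\{u\ge H_0\}$ is compact and avoids $t=0$.

Given a stopping time $\tau\le T\wedge\zeta_R$, apply Lemma 6 with $H=H_n$ and $r=r_n$ to
$$\Phi_n=\sigma(u)1_{\{H_n<u\le H_{n+1}\}}1_{\{t\le\tau\}}.$$
Call the resulting objects $Q_n$, $y^{(n)}$ and $K^{(n)}$. Here $Q_n<\infty$ because $\Phi_n^2\le Cu^k$.

**Lemma 7.** Almost surely, with $0/0=0$,
$$cH_n\int_0^\tau\frac{|\{u(t)>H_{n+1}\}|}{|\{u(t)>H_n\}|^{2/d}}\,dt\le N_\tau^n+\mathcal D_n(\tau)+\|K^{(n)}\|_1. \tag{9}$$
If $\tau\le\zeta_{H_{n+1}}$, then on $[0,\tau]$ we also have
$$u\le H_n+2\|y^{(n)}\|_\infty+\big\|G[b^+(u)1_{\{u>H_n,\,t\le\tau\}}]\big\|_\infty. \tag{10}$$

*Proof.* Drop the index $n$, and work in $(0,\tau)\times\mathbb R^d$. Let $y^-$ and $y^+$ be the stochastic convolutions of $\sigma(u)1_{\{u\le H,\,t\le\tau\}}$ and $\sigma(u)1_{\{u>6H,\,t\le\tau\}}$.

A stochastic integral vanishes a.s. on the event that its quadratic variation vanishes. Apply this to countable dense families of test functions in rational boxes. It follows that, almost surely and in the sense of distributions,
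$$\mathcal Ly^-=0\ \text{ on }\{u>H\},\qquad \mathcal Ly^+=0\ \text{ on }\{u<6H\}.$$

Let $v=u-y+GK$. Then $|v-u|\le H$ and
$$\mathcal Lv=b(u)+K+\mathcal Ly^-+\mathcal Ly^+.$$
Let $\psi(s)=H\psi_1(s/H)$, where $\psi_1$ is a fixed smooth convex function with $\psi_1=0$ on $(-\infty,3]$ and $\psi_1'=1$ on $[4,\infty)$. Put $\chi(s)=\int_0^s\sqrt{\psi''}$. We claim that, pathwise,
$$\mathcal L\psi(v)=\psi'(v)(b(u)+K)-\tfrac12|\nabla\chi(v)|^2+\mathcal Ly^+ .$$
It suffices to check this on three open sets that cover the domain.

- On $\{u<2H\}$, every term vanishes.
- On $\{H<u<6H\}$, we have $\mathcal Lv=b(u)+K\in L^2_{\rm loc}$. Interior regularity justifies the ordinary chain rule.
- On $\{u>5H\}$, the function $\psi(v)-v$ is constant, and the claim is the equation for $v$.

All terms have bounded support. Integrating, and using $\psi\ge0$, gives
$$\tfrac12\int_0^\tau\!\!\int|\nabla\chi(v)|^2\le N_\tau+\mathcal D(\tau)+\|K\|_1.$$
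The function $\chi(v(t))$ vanishes outside $\{u>H\}$ and equals $c\sqrt H$ on $\{u>6H\}$. The Faber–Krahn inequality $\|\nabla F\|_2^2\ge c|\{F\ne0\}|^{-2/d}\|F\|_2^2$ now gives (9).

For (10), note that $y^+=0$. Thus $u-y-G[b^+(u)1_{\{u>H\}}]$ is a continuous subsolution of the heat equation on the bounded open set $\{u>H\}$. It is at most $H+\|y\|_\infty$ on the parabolic boundary. Apply the maximum principle. ∎

## 5. Proof of Theorem 1(b)

For $L\ge2$, let
$$\tau_L=S\wedge\rho_L\wedge\inf\{t:|N^0_t|\ge L^3\}.$$
Before $\tau_L$ we have $|\{u(t)>H_n\}|\le2L/H_n$. In particular, $Q_0\le CL$ whenever $\tau\le\tau_L$.

**Step 1: the drift acts little at high levels.** Take $\tau=\tau_L\wedge\zeta_R$; constants will not depend on $R$ or $L$. By the sign condition, or because the noise is white,
$$\sum_{n\ge1}Q_n\le\mathbb E\langle N^0\rangle_\tau\le L^6.$$
For the same reason $\langle N^n\rangle\le\langle N^0\rangle$, so $\mathbb EN^n_\tau=0$. Put
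$$O_n=H_n\,\mathbb E\int_0^\tau|\{u(t)>H_n\}|\,dt\le CL,\qquad D_n=\mathbb E\,\mathcal D_n(\tau)\le6\sum_{j\ge n}g(H_{j+1})O_j .$$
Taking expectations in (9) gives
$$O_{n+1}\le C(L/H_n)^{2/d}(D_0+L^6/m_n).$$
Since $g_1$ grows more slowly than any power, $O_n\le CL^2H_n^{-1/d}(D_0+L^6)$ for all $n$.

Take the geometric mean of this bound and $O_n\le CL$, with weights $1/7$ and $6/7$. Using the growth bound on $g$, we obtain
$$D_n\le CL^{8/7}(D_0+L^6)^{1/7}H_n^{-\vartheta},\qquad\vartheta=\frac1{8d}.$$
We have $D_0<\infty$ because $u\le R$. So the case $n=0$ gives $D_0\le CL^2$. Letting $R\to\infty$,
$$\mathbb E\,\mathcal D_n(\tau_L)\le CL^2H_n^{-\vartheta}. \tag{11}$$
By (9) again, $\mathbb E|N^0_\tau|=2\,\mathbb E(N_\tau^0)^-\le CL^2$. Markov's inequality gives
$$\mathbb P(\tau_L<S\wedge\rho_L)\le C/L. \tag{12}$$

**Step 2: the mass stays bounded.** By (12) and Borel–Cantelli, $\tau_{2^j}=S\wedge\rho_{2^j}$ for all $j\ge j_0(\omega)$. Let $U_t=(2M_t^*)^{3/\vartheta}$. Splitting time according to the condition $2^{j-1}\le M_t^*<2^j$, we bound the quantity in Lemma 5 by
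$$B_S\le\mathcal D_0(\tau_{2^{j_0}})+\sum_{j\ge1}\int_0^{\tau_{2^j}}\!\!\int b^+(u)1_{\{u>H_0\vee2^{3j/\vartheta}\}}\,dx\,dt .$$
By (11), the first term is a.s. finite, and the $j$-th summand has expectation at most $C2^{-j}$. Lemma 5 therefore gives
$$\log M_t^*\le C(\omega)+2\int_0^tg\big((2M_s^*)^{3/\vartheta}\big)\,ds.$$
A change of variables in the Osgood condition shows that $\int^\infty dx/g((2e^x)^{3/\vartheta})=\infty$. By Bihari's inequality, $M^*$ is bounded on $[0,S)$. Consequently,
$$\text{almost surely, }\ \tau_{2^j}=S\ \text{ for all large }j. \tag{13}$$

If $b=0$, use $\tau_L=S\wedge\rho_L$ instead. Then (11) is trivial, and (13) follows from Lemma 5 with $U=0$. No growth bound on $g$ or $g_1$ is used in that case.

**Step 3: a weighted martingale.** Fix $L$, a small constant $\eta\in(0,1)$ to be chosen, and $\varepsilon>0$. Define
$$\delta_0=\lambda_1=\varepsilon,\qquad\delta_n=\eta\lambda_n^2m_n,\qquad\lambda_{n+1}=\lambda_n+\delta_n\qquad(n\ge1).$$
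Let $J$ be the first index with $\lambda_Jm_J\ge1$. For $1\le n<J$,
$$\delta_n\le\eta\lambda_n\le\varepsilon(1+\eta)^n,\qquad \frac1{\lambda_n}-\frac1{\lambda_{n+1}}\ge\frac{\eta m_n}2 .$$
Since $\sum m_n=\infty$, the index $J$ is finite. Also $J\to\infty$ as $\varepsilon\to0$.

Set
$$\mathcal N=\sum_{n=0}^{J-1}\delta_nN^n,\qquad\tau=\tau_L\wedge\zeta_{H_{J+1}}\wedge\inf\{t:|\mathcal N_t|\ge1\}.$$
Up to time $\tau$, the integrand of $\mathcal N$ is $\sum_{n=1}^J\lambda_n\Phi_n$. The left side of (9) is nonnegative, so (9), (11) and Lemma 6 give
$$\begin{aligned}
\sum_{n=1}^J\lambda_n^2Q_n\le\mathbb E\mathcal N_\tau^2\le\mathbb E|\mathcal N_\tau|=2\,\mathbb E\mathcal N_\tau^-
&\le\sum_{n=0}^{J-1}\delta_n\big(C_LH_n^{-\vartheta}+CQ_n/m_n\big)\\
&\le C_L\varepsilon+C\eta\sum_{n=1}^{J-1}\lambda_n^2Q_n,
\end{aligned}$$
provided that $1+\eta<6^\vartheta$. Choose $\eta$ so that also $C\eta\le1/2$. Then
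$$\mathbb E|\mathcal N_\tau|\le C_L\varepsilon,\qquad Q_J/m_J^2\le\lambda_J^2Q_J\le C_L\varepsilon.$$
By Markov's inequality and Lemma 6, outside an event of probability $C_L\varepsilon$ we have $|\mathcal N_\tau|<1$ and $\|y^{(J)}\|_\infty\le H_J$.

The drift term in (10), for $n=J$, vanishes if $b=0$. Otherwise it is at most
$$H_{J+1}g(H_{J+1})\int_0^T\big(2Ls^{-d/2}/H_J\big)^{1/d}ds,$$
which is less than $H_J$ for small $\varepsilon$. So, outside the exceptional event, $u\le4H_J<H_{J+1}$ on $[0,\tau]$. This forces $\tau=\tau_L<\zeta$.

Letting $\varepsilon\to0$ gives $\mathbb P(\zeta\le\tau_L)=0$. Together with (13), this proves (6). ∎

## 6. Proof of Theorem 2

By comparison we may take $b=0$. The notation of Sections 3–5 is not used here, and we write $\sigma$ for $\sigma(u(t,\cdot))$.

We work up to $\tau=T\wedge\zeta_R$, with constants independent of $R$ and $u_0$. Testing against the weights $\phi_\epsilon$ of Lemma 5 shows that $\mathbb E\|u(\tau')\|_1\le\|u_0\|_1$ for all stopping times $\tau'\le\tau$. Expectations of Itô formulas are taken after localization.

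### 6.1 Scales

Let $H_n=2^nH_0$, where the lower bound on $\sigma$ holds above $H_0$. For a large constant $\Lambda$, put
$$m_n=\Lambda\max_{0\le j\le n}\frac{2^{j-n}}{g(H_j)},\qquad r_n=(m_n/H_n)^{1/d}.$$
Then
$$\sum m_n<\infty,\qquad 2^{1/d}\le r_n/r_{n+1}\le4^{1/d},\qquad H_ng(H_n)\ge\Lambda r_n^{-d}.$$

Let $\kappa$ be the probability density proportional to $\langle x\rangle^{-d-1-d^2/\alpha}$, and let $\kappa_n=r_n^{-d}\kappa(\cdot/r_n)$. For $\varphi\equiv1$, or for a smooth compactly supported $\varphi$ with $0\le\varphi\le1$, define
$$z_n^\varphi=H_n^{-1}\kappa_n*(u\varphi),\qquad q_n^\varphi(x)=H_n^{-2}\,|\kappa_n(x-\cdot)\varphi\sigma|_f^2 .$$
Thus $q_n^\varphi(x)$ is the rate of quadratic variation of $z_n^\varphi(x)$. We omit the superscript in this subsection.

Since $u$ is bounded, $z_n\to0$ as $n\to\infty$. The polynomial tail of $\kappa$ gives $|\nabla z_n|\le Cz_n/r_n$ and $|\Delta z_n|\le Cz_n/r_n^2$. It also gives
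$$z_n\le C_0z_{n+1},\qquad z_n(x)\le C_0z_n(y)\quad\text{for }|x-y|\le r_n .$$

For large $\Lambda$, we claim that
$$q_n\ge4|\nabla z_n|^2+r_n^{-2}\qquad\text{wherever }z_n\ge2. \tag{14}$$
Put $\gamma=1+\alpha/d$ and $v=u\varphi/H_n$. Then
$$\varphi\sigma\ge c\Lambda^{\alpha/d}H_nr_n^{-\alpha}v^\gamma1_{\{v\ge1\}}.$$
For $\Psi\ge0$ we have $|\Psi|_f\ge c\int\Psi(y)\langle y\rangle^{-d}dy$. This follows from $|y-y'|\le2\langle y\rangle\langle y'\rangle$ for Riesz noise, and from Cauchy–Schwarz for white noise.

In coordinates centered at $x$ and rescaled by $r_n$, Hölder's inequality and the choice of $\kappa$ give
$$z_n/2\le\int\kappa v1_{\{v\ge1\}}\le C\Big(\int\kappa\,\langle y\rangle^{-d}v^\gamma1_{\{v\ge1\}}\Big)^{1/\gamma}.$$
Since $\beta+2\alpha=2$, we obtain $q_n\ge c\Lambda^{2\alpha/d}r_n^{-2}z_n^{2\gamma}$, with $c$ independent of $\Lambda$. This proves (14), and we now fix $\Lambda$.

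Fix a smooth $\psi$ that vanishes on $(-\infty,2]$, with $\psi''>0$ on $(2,\infty)$, $\psi'\le1$, and $z\psi''(z)$ bounded. Put
$$F_n=H_n\int\psi(z_n)\,dx\le\int u\varphi\,dx,\qquad a_n=H_n\int\psi''(z_n)\,q_n\,dx .$$
The integrands $\psi(z_n)$ and $\psi''(z_n)q_n$ have compact support by (5). Apply Itô's formula and integrate by parts, using
$$\varphi\Delta u=\Delta(u\varphi)-2\nabla\cdot(u\nabla\varphi)+u\Delta\varphi.$$
The martingale part of $F_n$ has integrand $(\kappa_n*\psi'(z_n))\varphi\sigma$, and its drift is
$$\int\Big[\tfrac{H_n}2\psi''(z_n)(q_n-|\nabla z_n|^2)+\psi''(z_n)\nabla z_n\cdot\kappa_n*(u\nabla\varphi)+\tfrac12\psi'(z_n)\,\kappa_n*(u\Delta\varphi)\Big]dx.$$
By Cauchy–Schwarz, $|\kappa_n*(u\nabla\varphi)|^2\le H_nz_n\;\kappa_n*(u|\nabla\varphi|^2/\varphi)$. Young's inequality and (14) therefore give
$$\operatorname{drift}(F_n)\ge\tfrac14a_n-C\int u\,\big(|\Delta\varphi|+|\nabla\varphi|^2/\varphi\big)\,dx. \tag{15}$$
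In particular,
$$\mathbb E\int_0^\tau a_n\,dt\le4\|u_0\|_1\qquad\text{when }\varphi\equiv1. \tag{16}$$

Let $\Theta=4C_0$. Say that $y$ *crosses at level $n$* if $z_n(y)\ge\Theta>z_{n+1}(y)$. In that case the ball $B(y,r_n)$ lies in
$$E_n=\{3\le z_n\le C_0^2\Theta\},$$
and $\psi''(z_n)\ge c$ on this set.

### 6.2 The quadratic variation is small

From now on, symbols without a superscript refer to $\varphi\equiv1$. Let $\Pi$ be the measure
$$1_{\{t\le\tau\}}\,\sigma(u(t,y))\,\sigma(u(t,y'))\,f(y-y')\,dy\,dy'\,dt\,d\mathbb P,$$
and put
$$\mathcal J=\Pi\{\,|y-y'|\le r_n\text{ and }z_n(y)\ge\Theta\text{ for some }n\ge0\,\}.$$
This is finite, because $u\le R$ and $\sigma(u)\le C_Ru$.

**Proposition 8.** For every $\epsilon>0$, $\ \mathcal J\le\epsilon\|u_0\|_2^2+C_\epsilon\|u_0\|_1$.

*Proof.* **Step 1: crossing pairs.** For a pair counted in $\mathcal J$, take the largest admissible $n$. Then either $y$ crosses at level $n$, or $r_{n+1}<|y-y'|\le r_n$. By (16), the pairs of the first kind at level $n$ have measure at most
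$$Cr_n^{-d}\,\mathbb E\int_0^\tau\!\!\int_{E_n}|\sigma1_{B(x,2r_n)}|_f^2\,dx\,dt\le Cm_n\,\mathbb E\int_0^\tau a_n\,dt\le Cm_n\|u_0\|_1.$$
Hence
$$\mathcal J\le C\|u_0\|_1+\sum_n\mathcal J_n,\qquad\mathcal J_n=\Pi\{r_{n+1}<|y-y'|\le r_n,\ z_n(y)\ge\Theta\}. \tag{17}$$
For white noise $\mathcal J_n=0$, and the proof is complete. Assume from now on that the noise is Riesz.

**Step 2: a corrected local mass.** Fix $n$, and write $r=r_n$ and $m=m_n$. Fix a smooth $\varphi_0$ with $1_{B(0,1/40)}\le\varphi_0\le1_{B(0,1/20)}$. For points with $r/8\le|x_1-x_2|\le2r$, put
$$\varphi_i=\varphi_0((\cdot-x_i)/r),\qquad\mu_i=\int u\varphi_i,\qquad S_i=\int\sigma\varphi_i,\qquad Z=z_n(x_1).$$
The mass of $u$ on $\operatorname{supp}\varphi_i$ is at most $CmZ$.

Let $w_j=(r_j/r)^{\beta/2}$ for $j\ge n$. For a large constant $\ell=\ell(\epsilon)$, define
$$V_i=\mu_i+\ell m\big(\epsilon^{-1}+1-e^{-\mu_i/(\ell m)}\big)+\sum_{j\ge n}w_j\big(\mu_i-F_j^{\varphi_i}\big).$$
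Only finitely many $F_j^{\varphi_i}$ are nonzero, since $u\le R$. We have
$$\mu_i+\ell m/\epsilon\le V_i\le Cm(Z+C_\epsilon).$$
The martingale integrand of $V_i$ lies between $0$ and $C\varphi_i\sigma$. By (15) and $|\varphi_i\sigma|_f^2\ge r^{-\beta}S_i^2$,
$$\operatorname{drift}(V_i)\le Cr^{-2}mZ-cI_i,\qquad I_i:=\frac{r^{-\beta}S_i^2}{\ell m}1_{\{\mu_i\le\ell m\}}+\sum_{j\ge n}w_ja_j^{\varphi_i}.$$

We claim that
$$r^{-\beta}S_i^2\le\epsilon V_iI_i. \tag{18}$$
If $\mu_i\le\ell m$, this follows from $V_i\ge\ell m/\epsilon$.

Otherwise $z_n^{\varphi_i}\ge c\ell$ on $\operatorname{supp}\varphi_i$. So each point of that support crosses, for $z^{\varphi_i}$, at some level $j\ge n+c\log\ell$. Note that
$$\int_{B(x,r_j)}\varphi_i\sigma\le Cm_jr_j^{\beta/2}\,q_j^{\varphi_i}(x)^{1/2},\qquad H_j|E_j^{\varphi_i}|\le\mu_i.$$
Thus the points crossing at level $j$ contribute to $S_i$ at most
$$Cr_j^{-d}\int_{E_j^{\varphi_i}}\Big(\int_{B(x,r_j)}\varphi_i\sigma\Big)dx\le Cr_j^{\beta/2}\big(\mu_ia_j^{\varphi_i}\big)^{1/2}.$$
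Summing over $j$ and using Cauchy–Schwarz,
$$r^{-\beta}S_i^2\le C\mu_iI_i\sum_{j\ge n+c\log\ell}w_j.$$
This proves (18) when $\ell$ is large.

**Step 3: the product of two separated masses.** The supports of $\varphi_1$ and $\varphi_2$ are at least $r/40$ apart. Hence $d\langle V_1,V_2\rangle\le Cr^{-\beta}S_1S_2\,dt$. On the other hand, (18) gives
$$V_2I_1+V_1I_2\ge2\epsilon^{-1}r^{-\beta}S_1S_2.$$
So for small $\epsilon$,
$$\operatorname{drift}(V_1V_2)\le Cr^{-2}m^2Z(Z+C_\epsilon)-c\epsilon^{-1}r^{-\beta}S_1S_2.$$

Let $\chi$ be smooth with $1_{[4,\infty)}\le\chi\le1_{[3,\infty)}$, and apply Itô's formula to $\chi(Z)V_1V_2\ge0$. On $\{3\le Z\le4\}$ we have
$$V_i\le C_\epsilon m,\qquad|\operatorname{drift}(Z)|\le Cr^{-2}\le Cq_n(x_1),\qquad d\langle V_i\rangle\le Cm^2q_n(x_1)\,dt.$$
So the terms containing derivatives of $\chi$ contribute at most $C_\epsilon m^2\psi''(Z)q_n(x_1)$ to the drift. By (14), the term $r^{-2}m^2Z(Z+C_\epsilon)$ obeys a bound of the same form on $\{3\le Z\le\Theta'+C_\epsilon\}$. Here $\Theta'$ is a large constant, independent of $\epsilon$, fixed in Step 4. Therefore
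$$\begin{aligned}
\mathbb E\int_0^\tau1_{\{Z\ge4\}}r^{-\beta}S_1S_2\,dt\le{}&C\epsilon m^2\Big[Z(0)^2+r^{-2}\,\mathbb E\int_0^\tau Z^21_{\{Z>\Theta'\}}dt\Big]\\
&+C_\epsilon m^2\Big[Z(0)+\mathbb E\int_0^\tau\psi''(Z)q_n(x_1)\,dt\Big].
\end{aligned}$$

Integrate this against $r^{-2d}dx_1dx_2$. For a pair $(y,y')$ counted in $\mathcal J_n$, all $x_1\in B(y,r/40)$ and $x_2\in B(y',r/40)$ are admissible and satisfy $Z\ge4$. So the left side dominates $c\mathcal J_n$. Using (16), we obtain
$$\mathcal J_n\le C\epsilon\big(r_n^d\|u_0\|_2^2+\mathcal R_n\big)+C_\epsilon m_n\|u_0\|_1, \tag{19}$$
where
$$\mathcal R_n=m_n^2r_n^{-d-2}\,\mathbb E\int_0^\tau\!\!\int z_n^21_{\{z_n>\Theta'\}}\,dx\,dt.$$

**Step 4: absorbing the remainder.** Let $\bar z(x)=m_n^{-1}\int_{B(x,r_n/2)}u$. Then $z_n\le C\kappa_n*\bar z$. Splitting $\bar z$ at height $c\Theta'$ and using Young's convolution inequality gives
$$\int z_n^21_{\{z_n>\Theta'\}}\le C\int\bar z^21_{\{\bar z>c\Theta'\}}.$$
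Fix $\Theta'$ so large that $\bar z(x)>c\Theta'$ implies both
$$z_n\ge\Theta\ \text{ on }B(x,r_n/2)\qquad\text{and}\qquad\int_{B(x,r_n/2)}\sigma\ge cr_n^{-\alpha}m_n\bar z(x).$$
The second is possible because $\sigma(u)\ge cr_n^{-\alpha}u$ for $u\ge H_n$. Then
$$\mathcal R_n\le Cr_n^{-\beta}\,\mathbb E\int_0^\tau\!\!\iint_{|y-y'|\le r_n,\ z_n(y)\ge\Theta}\sigma(u(t,y))\,\sigma(u(t,y'))\,dy\,dy'\,dt.$$
Since $\sum_{n:\,r_n\ge|y-y'|}r_n^{-\beta}\le Cf(y-y')$, we get $\sum_n\mathcal R_n\le C\mathcal J$. Now (17) and (19) give
$$\mathcal J\le C\epsilon(\|u_0\|_2^2+\mathcal J)+C_\epsilon\|u_0\|_1.$$
As $\mathcal J<\infty$, the proposition follows by taking $\epsilon$ small and renaming it. ∎

### 6.3 Conclusion

Let $u_0=Av_0$. By Proposition 8, $\mathcal J=o(A^2)$ as $A\to\infty$, uniformly in $R$.

Put $\phi(x)=(1-4|x-x_0|^2/r_0^2)_+^3$, with $x_0$ chosen so that $\int v_0\phi>0$. Direct computation gives $\frac12\Delta\phi\ge-C_1\phi$. Hence $X_t=e^{C_1t}\int u(t)\phi\,dx$ satisfies
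$$X_t\ge X_0+N_t,\qquad N_t=\int_0^t\!\!\int e^{C_1s}\phi\sigma\,dW,$$
and $X_0$ is a positive multiple of $A$.

Let $\rho$ be the first time at which $X_t\le X_0/2$. For large $A$ and $t\le\rho\wedge\tau$, we have $\int u\phi\ge cA$. This implies that $z_0\ge\Theta$ on $\operatorname{supp}\phi$, a set of diameter $r_0$. It also implies that
$$|\phi\sigma|_f^2\ge c\Big(\int\phi\sigma\Big)^2\ge cA^2.$$
Therefore
$$cA^2\,\mathbb E(\rho\wedge\tau)\le\mathbb E\langle N\rangle_{\rho\wedge\tau}\le C\mathcal J=o(A^2).$$
Chebyshev's inequality gives $\mathbb P(\rho\le\tau)=o(1)$, and Markov's inequality gives $\mathbb P(\rho\wedge\tau=T)=o(1)$. So $\mathbb P(\zeta_R\ge T)=o(1)$ uniformly in $R$. Letting $R\to\infty$ shows that $\mathbb P(\zeta>T)\to0$. ∎
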